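\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KV}{K(\mathcal{V}ar_k)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}
\allowdisplaybreaks

\title[The $\SL_4$-character variety of torus knots by hand]{An elementary computation of the motive of the $\SL_4$-character variety of torus knots}
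\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute by hand the motive of the variety of irreducible $\SL_4$-characters of a torus knot, over an algebraically closed field of characteristic zero. Gonz\'alez-Prieto and Mu\~noz expressed this motive through six polynomials, obtained by summing more than $350$ strata on a computer. We use instead an inclusion--exclusion formula and a reduction to $2\times 2$ matrices. Five of their polynomials are recovered. The sixth is incorrect, and we prove the corrected formula. We also prove their conjecture on the number of configurations of eigenvalues in arbitrary rank.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. The $\SL_r$-character variety of a finitely generated group $\Gamma$ is the GIT quotient
$$
\frM(\Gamma,\SL_r(k))=\Hom(\Gamma,\SL_r(k))\sslash\SL_r(k).
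$$
It contains an open subset $\frM^{\irr}(\Gamma,\SL_r(k))$ whose points are the isomorphism classes of irreducible representations. Since the work of Culler and Shalen \cite{CS}, these varieties have been a standard tool in the study of $3$-manifolds and knots. We are concerned with the group of the $(n,m)$-torus knot,
$$
\Gamma_{n,m}=\langle x,y\mid x^n=y^m\rangle,\qquad \gcd(n,m)=1,
$$
and with the \emph{motive} of $\frM_r^{\irr}=\frM^{\irr}(\Gamma_{n,m},\SL_r(k))$, meaning its class in the Grothendieck ring of varieties $\KV$.

Rank $2$ was described in \cite{MO,Mu} and rank $3$ in \cite{MP}. Rank $4$ is the subject of the main theorem of Gonz\'alez-Prieto and Mu\~noz \cite[Theorem 1.1]{GPM}, who stratify the reducible representations by their socle filtration and add up more than $350$ types with a computer. There is also an arithmetic approach. Up to scalars, irreducible representations of $\Gamma_{n,m}$ come from $\ZZ_n\star\ZZ_m$, whose representations can be described by a quiver (see \cite{ABV}). Korthauer \cite{Ko} extended the Hall algebra method of Mozgovoy and Reineke \cite{MR} to virtually free groups, among them $\ZZ_n\star\ZZ_m$. This gives plethystic formulas, in every rank, for numbers of points over finite fields and hence for $E$-polynomials, though not for motives. The proof below is independent of these results and needs little beyond linear algebra and the Bruhat decomposition.

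The paper is organized as follows. Section \ref{sec:motives} recalls two facts on $\KV$. In Section \ref{sec:torus} we split $\frM^{\irr}_r$ according to the eigenvalues of $x$ and $y$, as in \cite{MP,GPM}. For $r=4$, six varieties remain to be computed.

In four of them, one generator has distinct eigenvalues. Irreducibility then says that the directed graph of the other generator is strongly connected. In Section \ref{sec:simple} we treat this case by the inclusion--exclusion argument with which Robinson counted strongly connected digraphs \cite{Ro} (see also \cite{PD}). The resulting recursion can be viewed as a multiplicity-free form of the identity of \cite[Lemma 3.5]{MR}. In the other two varieties, one generator has two simple eigenvalues. In Section \ref{sec:two} we show that the representation can then be recovered from a few $2\times2$ matrices. The construction is an algebraic form of Naimark's dilation \cite{Na}, known in systems theory as Gilbert's realization \cite{Gi}.

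Section \ref{sec:count} counts the configurations of eigenvalues in every rank, which proves the conjecture at the end of \cite[Section 6]{GPM}. Sections \ref{sec:low} and \ref{sec:four} contain all of the arithmetic. To state the outcome, write $q=[k]$ and
$$
\binom{n}{e_1,\dots,e_s}=\frac{n(n-1)\cdots(n-e_1-\dots-e_s+1)}{e_1!\cdots e_s!}.
$$

\begin{theorem}\label{thm:main}
For all coprime positive integers $n,m$, we have in $\KV$
\begin{align*}
[\frM_4^{\irr}]={}&\tfrac{4}{nm}\tbinom n4\tbinom m4\,(q^9+6q^8+20q^7+17q^6-98q^5-26q^4+38q^3+126q^2-144)\\
&+\tfrac4{nm}\Big(\tbinom n4\tbinom m{2,1}+\tbinom n{2,1}\tbinom m4\Big)(q^7+5q^6+7q^5-34q^4+34q^2+18q-48)\\
&+\tfrac4{nm}\Big(\tbinom n4\tbinom m2+\tbinom n2\tbinom m4\Big)(q^5+4q^4-11q^3+q^2+18q-18)\\
&+\tfrac4{nm}\Big(\tbinom n4\tbinom m{1,1}+\tbinom n{1,1}\tbinom m4\Big)(q^3-4q^2+6q-4)\\
&+\tfrac4{nm}\Big(\tbinom n{2,1}\tbinom m2+\tbinom n2\tbinom m{2,1}\Big)(q^3-3q^2+5q-4)\\
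&+\tfrac4{nm}\tbinom n{2,1}\tbinom m{2,1}\,(q^5+2q^4-10q^3+7q^2+9q-13).
\end{align*}
\end{theorem}

\emph{The last line differs from \cite[Theorem 1.1]{GPM}}, where the polynomial ends in $11q-17$ rather than $9q-13$. Everything else agrees. The formula stated there therefore exceeds the motive by
$$
2(n-1)(n-2)(m-1)(m-2)(q-2),
$$
so it is true when $\min(n,m)\le2$ and false otherwise. Remark \ref{rem:error} gives a quick check of the discrepancy.

Theorem \ref{thm:main} holds in $\KV$ itself, with no class inverted. This requires an argument, because $q$ is a zero divisor \cite{Bo}, and hence so is the factor $[\PGL_4]$ by which one divides in \cite{GPM}. The argument occupies Section \ref{sec:cancel}, which a reader interested only in $E$-polynomials may skip. Finally, Sections \ref{sec:simple}--\ref{sec:count} are valid in every rank, but for $r>4$ they do not cover all the components.

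\section{Motives of constructible sets}\label{sec:motives}

Every constructible set $Z$ has a class $[Z]\in\KV$, and a linear relation between indicator functions gives the same relation between classes. A vector bundle of rank $d$ over $Z$ has class $q^d[Z]$. We use two further standard facts (see \cite[Chapter 2]{CNS}).
\begin{itemize}
\item[(K1)] \emph{If there is a bijection $Z\to Z'$ with constructible graph, then $[Z]=[Z']$.} In characteristic zero an injective dominant morphism of irreducible varieties is birational, so by Noetherian induction both projections of the graph are piecewise isomorphisms.
\item[(K2)] \emph{The subring $\ZZ[q]\subset\KV$ is a polynomial ring.} Indeed, the virtual Poincar\'e polynomial is a ring homomorphism $\KV\to\ZZ[t]$ with $q\mapsto t^2$.
\end{itemize}
All bijections below are defined by explicit formulas and by conjugation. Their graphs are constructible by Chevalley's theorem, so (K1) applies to them. In particular, the motive of a moduli space of irreducible representations can be computed on any constructible set of representatives.

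\section{Representations of torus knots}\label{sec:torus}

Let $A,B\in\SL_r(k)$ be the images of $x,y$ under an irreducible representation. The matrix $A^n=B^m$ commutes with $A$ and $B$, so it is a nonzero scalar by Schur's lemma. Hence $A$ and $B$ are diagonalizable, with spectral decompositions
$$
A=\sum_{i=1}^p\alpha_iP_i,\qquad B=\sum_{j=1}^l\beta_jQ_j .
$$
With $a_i=\rk P_i$ and $b_j=\rk Q_j$, the eigenvalues satisfy
\begin{equation}\label{eq:config}
\alpha_i^n=\beta_j^m\ \text{ for all } i,j,\qquad \prod_i\alpha_i^{a_i}=\prod_j\beta_j^{b_j}=1 .
\end{equation}
A pair of multisets of eigenvalues satisfying \eqref{eq:config} is a \emph{configuration of type} $(a,b)$. Conversely, any two diagonalizable matrices with such eigenvalues define a representation into $\SL_r(k)$.

Once the configuration is fixed, irreducibility and conjugacy depend only on the projectors. Let $\frM_{a,b}$ be the moduli space of irreducible systems $(P_i;Q_j)$ formed by two complete sets of orthogonal idempotents in $k^r$, of ranks $a_i$ and $b_j$, and put $M_{a,b}=[\frM_{a,b}]$. We allow zero ranks. The class $M_{a,b}$ is unchanged if we delete zeros, reorder the entries, or exchange $a$ and $b$. We abbreviate $(2,1,1)$ to $211$, and so on. If $C_{a,b}$ is the number of configurations of type $(a,b)$, then
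\begin{equation}\label{eq:sum}
[\frM^{\irr}_r]=\sum_{a,b}C_{a,b}\,M_{a,b},
\end{equation}
where $a$ and $b$ run over the partitions of $r$.

The empty terms in rank $4$ were identified in \cite{GPM}.

\begin{lemma}\label{lem:types}
If $r=4$ and $\frM_{a,b}\ne\emptyset$ then, up to exchanging $a$ and $b$, the type is one of
$$
(1111,1111),\ \ (1111,211),\ \ (1111,22),\ \ (1111,31),\ \ (211,22),\ \ (211,211).
$$
\end{lemma}

\begin{proof}
If $a_i+b_j>4$ for some $i,j$, then $A$ and $B$ have a common eigenvector. This leaves the listed types and $(22,22)$. In the last case, take an eigenvector $v$ of $P_1Q_1$ acting on $\im P_1$. The span of $v$ and $Q_1v$ is stable under $P_1$ and $Q_1$, so the system is reducible.
\end{proof}

\section{Representations with distinct eigenvalues}\label{sec:simple}

In this section $a=1^r$. Fix distinct scalars $\beta_1,\dots,\beta_l$. For $b\in\ZZ_{\ge0}^l$ of size $|b|=\sum b_j=r$, let $\cO_b$ be the set of diagonalizable $r\times r$ matrices in which $\beta_j$ has multiplicity $b_j$. For $B\in\cO_b$, let $\Fl(B)$ be the flag whose $j$-th step is the sum of the eigenspaces of $\beta_1,\dots,\beta_j$. The map $\Fl$ makes $\cO_b$ a Zariski locally trivial bundle of affine spaces over a flag variety, so
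\begin{equation}\label{eq:O}
O_b:=[\cO_b]=q^{\sum_{i<j}b_ib_j}\,\frac{[r]_q!}{[b_1]_q!\cdots[b_l]_q!}.
\end{equation}
Here $[s]_q!=\prod_{i=1}^s(1+q+\dots+q^{i-1})$, and the fraction is the Gaussian multinomial coefficient, a polynomial in $q$.

Call $I\subset\{1,\dots,r\}$ \emph{closed} for $B$ if $B$ preserves the coordinate subspace $k^I$. Let $\cS_b\subset\cO_b$ consist of the matrices with no proper nonempty closed set, and put $S_b=[\cS_b]$. If $A$ is diagonal with distinct entries, its invariant subspaces are the $k^I$ and its centralizer in $\PGL_r$ is the diagonal torus $T=(k^*)^r/k^*$. Therefore the points of $\frM_{1^r,b}$ are the $T$-orbits of $\cS_b$.

To choose representatives, regard the positions of the nonzero off-diagonal entries of a matrix (its \emph{support}) as edges joining the vertices $1,\dots,r$. The stabilizer of the matrix in $T$ is trivial exactly when the support is connected. Fix a spanning tree in each connected support. Every free orbit contains exactly one matrix whose entries on the tree equal $1$. For a constructible $T$-stable set of matrices $Z$, let $Z^\natural$ be the set of these representatives of its free orbits. A connected component of the support is a closed set, so all orbits in $\cS_b$ are free. Hence $M_{1^r,b}=[\cS_b^\natural]$ and
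\begin{equation}\label{eq:quot}
S_b=(q-1)^{r-1}M_{1^r,b}.
\end{equation}

\subsection{The recursion}

For $b\neq0$ define
\begin{equation}\label{eq:H}
H_b=\sum_{\{I_1,\dots,I_s\}}(-1)^{s-1}\sum_{\substack{c_1+\dots+c_s=b\\ |c_i|=|I_i|}}S_{c_1}\cdots S_{c_s},
\end{equation}
where the first sum runs over the set partitions of $\{1,\dots,|b|\}$ and $c_i\in\ZZ^l_{\geq0}$. The term with $s=1$ is $S_b$, so the classes $H_b$ determine the classes $S_b$ recursively.

\begin{proposition}\label{prop:rec}
Writing $c\cdot d=\sum_jc_jd_j$, we have
\begin{equation}\label{eq:rec}
H_b=O_b-\sum_{\substack{c+d=b\\ c,d\ne0}}\binom{|b|}{|c|}\,q^{|c||d|-c\cdot d}\,H_c\,O_d .
\end{equation}
\end{proposition}

\begin{proof}
Intersections of closed sets are closed, so the minimal nonempty closed sets of $B\in\cO_b$ are pairwise disjoint. There is at least one of them, and therefore
\begin{equation}\label{eq:one}
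1=\sum_{\{I_1,\dots,I_s\}}(-1)^{s-1},
\end{equation}
summed over the nonempty families of minimal nonempty closed sets of $B$.

Fix disjoint nonempty sets $I_1,\dots,I_s$ with union $I$. They are all minimal closed sets of $B$ if and only if, listing $I$ first,
$$
B=\begin{pmatrix}B'&Y\\0&B''\end{pmatrix},\qquad B'=\diag(B_1,\dots,B_s),\quad B_i\in\cS_{c_i},\quad B''\in\cO_d,
$$
where $|c_i|=|I_i|$ and $c+d=b$ for $c=\sum c_i$. Given $B'$ and $B''$, such a matrix is diagonalizable if and only if $\prod_j(B-\beta_j)=0$, which is a linear condition on $Y$. In eigenbases of $B'$ and $B''$, it says that the $c\cdot d$ entries of $Y$ which join equal eigenvalues vanish. So these matrices form a vector bundle, of class $q^{|c||d|-c\cdot d}S_{c_1}\cdots S_{c_s}O_d$.

Now read \eqref{eq:one} as a relation between indicator functions on $\cO_b$, take classes, and group the terms by $I$ and $c$. Each pair $(I,c)$ contributes $q^{|c||d|-c\cdot d}H_cO_d$, where $O_0=1$. There are $\binom{|b|}{|c|}$ choices of $I$ for a given $c$, and $c=b$ contributes $H_b$.
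\end{proof}

\subsection{Division by $q-1$}\label{sec:cancel}

By (K2), we may cancel $(q-1)^{r-1}$ in \eqref{eq:quot} once we know the following.

\begin{proposition}\label{prop:poly}
The class $M_{1^r,b}$ lies in $\ZZ[q]$.
\end{proposition}

\begin{proof}
For a family $\cF$ of proper nonempty subsets of $\{1,\dots,r\}$, let $\cA_\cF$ be the algebra of matrices for which all members of $\cF$ are closed. By inclusion--exclusion,
$$
M_{1^r,b}=[\cS_b^\natural]=\sum_\cF(-1)^{|\cF|}\,[(\cO_b\cap\cA_\cF)^\natural].
$$
If $L$ is a vector space spanned by matrix units $E_{ij}$, then $L^\natural$ is a disjoint union of tori, one for each connected support, so $[L^\natural]\in\ZZ[q]$. Hence it suffices to cut $\cO_b\cap\cA$, for $\cA=\cA_\cF$, into pieces $T$-equivariantly isomorphic to such spaces $L$.

The algebra $\cA$ is spanned by matrix units, and the relation $E_{ij}\in\cA$ is a preorder. After renumbering the coordinates, $\cA$ consists of block upper triangular matrices and contains all block diagonal ones. For a diagonal matrix $D=\diag(\beta_{d_1},\dots,\beta_{d_r})\in\cO_b$, put
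$$
U_D=\Id+\langle E_{ij}: i<j,\ d_i>d_j\rangle,\qquad \mathfrak n_D=\langle E_{ij}: d_i<d_j\rangle .
$$
The sets $U_D\Fl(D)\cong U_D$ are the Bruhat cells of the flag variety, and the fibre of $\Fl$ through $D$ is $D+\mathfrak n_D$. Thus every $B\in\cO_b$ is uniquely of the form
$$
B=u(D+N)u^{-1},\qquad u\in U_D,\quad N\in\mathfrak n_D .
$$
We claim that $B\in\cA$ if and only if $u,N\in\cA$. The maps $B\mapsto u-\Id+N$, one for each $D$, then give the required isomorphisms.

The only point to check is that $B\in\cA$ implies $u\in\cA$. Let $U$ be the group of upper unitriangular matrices in $\cA$. Let $B^0$ and $Q_j^0$ be the block diagonal parts of $B$ and of its spectral projectors $Q_j\in\cA$. The matrix $w=\sum_jQ_jQ_j^0$ has block diagonal part $\Id$, so $w\in U$, and it satisfies $Bw=wB^0$. The Bruhat decomposition in each block gives $\Fl(B^0)=u_0\Fl(D')$ with $u_0\in U$ and $D'\in\cO_b$ diagonal. Hence $\Fl(B)=wu_0\Fl(D')$. The group $U$ is the product, in any prescribed order, of the root subgroups $\Id+kE_{ij}$ that it contains \cite[Proposition 28.1]{Hu}. Each of these either lies in $U_{D'}$ or fixes $\Fl(D')$. So $\Fl(B)\in(U_{D'}\cap\cA)\Fl(D')$, and uniqueness gives $D'=D$ and $u\in\cA$.
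\end{proof}

\section{Representations with two simple eigenvalues}\label{sec:two}

Call a tuple of $2\times2$ matrices \emph{mixed} if they are neither all upper triangular nor all lower triangular.

\begin{proposition}\label{prop:two}
Let $r=|b|\ge2$ and $a=(1,1,r-2)$. The points of $\frM_{a,b}$ are in bijection with the mixed tuples $(X_1,\dots,X_l)$ of $2\times2$ matrices such that
$$
\rk X_j=b_j,\qquad X_1+\dots+X_l=\Id,
$$
taken up to simultaneous conjugation by diagonal matrices.
\end{proposition}

\begin{proof}
Consider a system $(P_i;Q_j)$ of type $(a,b)$ on a space $V$, and choose generators $v_1,v_2$ of $\im P_1,\im P_2$. This amounts to giving maps $\iota:k^2\to V$ and $\pi:V\to k^2$ with $\pi\iota=\Id$ and $P_i=\iota E_{ii}\pi$ for $i=1,2$. Put $X_j=\pi Q_j\iota$, so that $\sum X_j=\Id$. Rescaling $v_1,v_2$ conjugates the tuple by a diagonal matrix. We claim that the system is irreducible if and only if
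$$
\text{(i) } \sum_j\im(Q_j\iota)=V,\qquad \text{(ii) } \bigcap_j\ker(\pi Q_j)=0,\qquad \text{(iii) } (X_j)\text{ is mixed}.
$$

Since $P_3=\Id-P_1-P_2$, invariance need only be tested on $P_1$, $P_2$ and the $Q_j$. The subspaces in (i) and (ii) are stable under the $Q_j$. The first contains $v_1$ and $v_2$, and the second is killed by $P_1$ and $P_2$. So both are invariant, and irreducibility implies (i) and (ii). If all $X_j$ are upper triangular, the span of the vectors $Q_jv_1$ contains $v_1$ and is killed by $P_2$, so it is a proper nonzero invariant subspace. The lower triangular case is symmetric, which gives (iii). Conversely, a nonzero invariant subspace is not contained in $\ker\pi$ by (ii), so it contains $v_1$ or $v_2$. It then contains both by (iii), and equals $V$ by (i).

Conditions (i) and (ii) say that $Q_j\iota:k^2\to\im Q_j$ is surjective and $\pi:\im Q_j\to k^2$ is injective for all $j$. Hence $\pi$ identifies $\im Q_j$ with $\im X_j$. So $\rk X_j=b_j$, and the system is recovered from the tuple by
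$$
V=\bigoplus_j\im X_j,\qquad \iota(v)=(X_1v,\dots,X_lv),\qquad \pi(w_1,\dots,w_l)=\sum_jw_j .
$$
Conversely, for any tuple as in the statement, these formulas define a system of type $(a,b)$ that satisfies (i)--(iii) and gives back the tuple.
\end{proof}

\section{Count of components}\label{sec:count}

The next formula is due to Mu\~noz and Porti for $a=b=1^r$ \cite[Theorem 6.1]{MP}. In \cite[Section 6]{GPM} it is obtained when $r$ is prime to $nm$ and for the types needed in rank at most $4$, and it is conjectured in general.

\begin{proposition}\label{prop:count}
Let $a$ and $b$ be partitions of $r$ having respectively $e_i$ and $e_i'$ parts equal to $i$. Then
$$
C_{a,b}=\frac r{nm}\binom n{e_1,\dots,e_r}\binom m{e_1',\dots,e_r'} .
$$
\end{proposition}

\begin{proof}
We count the ordered solutions $(\alpha_1,\dots,\alpha_p;\beta_1,\dots,\beta_l)$ of \eqref{eq:config} with distinct $\alpha_i$ and distinct $\beta_j$. As $\gcd(n,m)=1$, the map $\phi(t)=(t^m,t^n)$ is an isomorphism from $k^*$ onto $\{(\alpha,\beta)\in(k^*)^2:\alpha^n=\beta^m\}$. So the solutions of the first condition in \eqref{eq:config} are written uniquely as
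$$
\alpha_i=t^m\xi_i,\qquad\beta_j=t^n\zeta_j,\qquad \xi_1=\zeta_1=1,
$$
with $t\in k^*$, distinct $n$-th roots of unity $\xi_i$ and distinct $m$-th roots of unity $\zeta_j$. The second condition reads $\phi(t^r)=\big(\prod\xi_i^{-a_i},\prod\zeta_j^{-b_j}\big)$. Its right-hand side lies in the image of $\phi$, so it has exactly $r$ solutions $t$. This gives
$$
r\cdot(n-1)\cdots(n-p+1)\cdot(m-1)\cdots(m-l+1)
$$
ordered solutions, and each configuration arises from $\prod_i e_i!\,e_i'!$ of them.
\end{proof}

\section{Irreducible character varieties for $\SL_2$ and $\SL_3$}\label{sec:low}

Formulas \eqref{eq:O}, \eqref{eq:H} and \eqref{eq:rec} show that $O_b$, $H_b$ and $S_b$ depend only on the partition underlying $b$. For scalar matrices we have
$$
O_1=O_2=O_3=1,\qquad S_1=1,\quad S_2=S_3=0,\qquad H_1=H_3=1,\quad H_2=-1 .
$$
Since $H_1=O_1=1$, for $|b|\ge3$ the terms of \eqref{eq:rec} with $|c|=1$ pair off with those with $|d|=1$. We therefore put $F_b=O_b+H_b$, so that $F_2=0$ and $F_3=2$. By \eqref{eq:O},
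$$
O_{11}=q^2+q,\qquad O_{21}=q^4+q^3+q^2,\qquad O_{111}=q^6+2q^5+2q^4+q^3 .
$$
Then \eqref{eq:rec} gives
\begin{align*}
H_{11}&=O_{11}-4q=q^2-3q,\\
H_{21}&=O_{21}-3qF_{11}-3q^2F_2=q^4-5q^3+7q^2,\\
H_{111}&=O_{111}-9q^2F_{11}=q^6+2q^5-16q^4+19q^3,
\end{align*}
and \eqref{eq:H} gives
\begin{align*}
S_{11}&=H_{11}+2=q^2-3q+2,\\
S_{21}&=H_{21}+3S_{11}-3=q^4-5q^3+10q^2-9q+3,\\
S_{111}&=H_{111}+9S_{11}-6=q^6+2q^5-16q^4+19q^3+9q^2-27q+12 .
\end{align*}
By \eqref{eq:quot} and Proposition \ref{prop:poly},
\begin{equation}\label{eq:low}
\begin{gathered}
M_{11,11}=q-2,\qquad M_{111,21}=q^2-3q+3,\\
M_{111,111}=q^4+4q^3-9q^2-3q+12 .
\end{gathered}
\end{equation}
These values agree with \cite[Section 7]{GPM}.

\section{Irreducible character variety for $\SL_4$}\label{sec:four}

\subsection{Types in which one generator has distinct eigenvalues}

From \eqref{eq:O} and Section \ref{sec:low} we have
\begin{gather*}
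O_{31}=q^3(q^3+q^2+q+1),\qquad O_{22}=q^4(q^4+q^3+2q^2+q+1),\\
O_{211}=q^5(q^5+2q^4+3q^3+3q^2+2q+1),\\
O_{1111}=q^6(q^6+3q^5+5q^4+6q^3+5q^2+3q+1),\\
F_{21}=2q^4-4q^3+8q^2,\qquad F_{111}=2q^6+4q^5-14q^4+20q^3,\\
H_{11}O_{11}=q^4-2q^3-3q^2,\qquad H_2O_{11}+H_{11}O_2=-4q,\qquad H_2O_2=-1 .
\end{gather*}
The recursion \eqref{eq:rec} becomes
\begin{align*}
H_{31}&=O_{31}-4qF_{21}-4q^3F_3+24q^3\\
&=q^6-7q^5+17q^4-15q^3,\\
H_{22}&=O_{22}-8q^2F_{21}-6q^2H_{11}O_{11}+12q^4\\
&=q^8+q^7-20q^6+45q^5-33q^4,\\
H_{211}&=O_{211}-4q^2F_{111}-8q^3F_{21}-12q^3H_{11}O_{11}+24q^5\\
&=q^{10}+2q^9-5q^8-41q^7+114q^6-83q^5,\\
H_{1111}&=O_{1111}-16q^3F_{111}-36q^4H_{11}O_{11}\\
&=q^{12}+3q^{11}+5q^{10}-26q^9-95q^8+299q^7-211q^6 .
\end{align*}
A set of four elements has $4$, $3$, $6$ and $1$ partitions of shapes $31$, $22$, $211$ and $1111$, respectively. So \eqref{eq:H} becomes
\begin{align*}
S_{31}&=H_{31}+4S_{21}-6S_{11}+4\\
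&=H_{31}+4q^4-20q^3+34q^2-18q+4,\\
S_{22}&=H_{22}+8S_{21}+3S_{11}^2-12S_{11}+6\\
&=H_{22}+11q^4-58q^3+107q^2-72q+18,\\
S_{211}&=H_{211}+4S_{111}+8S_{21}+6S_{11}^2-30S_{11}+12\\
&=H_{211}+4q^6+8q^5-50q^4+164q^2-162q+48,\\
S_{1111}&=H_{1111}+16S_{111}+18S_{11}^2-72S_{11}+24\\
&=H_{1111}+16q^6+32q^5-238q^4+196q^3+306q^2-432q+144 .
\end{align*}
Dividing by $(q-1)^3$, as Proposition \ref{prop:poly} allows, we obtain
\begin{equation}\label{eq:four}
\begin{aligned}
M_{1111,31}&=q^3-4q^2+6q-4,\\
M_{1111,22}&=q^5+4q^4-11q^3+q^2+18q-18,\\
M_{1111,211}&=q^7+5q^6+7q^5-34q^4+34q^2+18q-48,\\
M_{1111,1111}&=q^9+6q^8+20q^7+17q^6-98q^5-26q^4+38q^3+126q^2-144 .
\end{aligned}
\end{equation}

\subsection{Types in which both generators have repeated eigenvalues}

We apply Proposition \ref{prop:two}, writing $X_j=\left(\begin{smallmatrix}x_j&y_j\\z_j&w_j\end{smallmatrix}\right)$. The last matrix is determined by the others, and dropping it does not affect whether the tuple is mixed. Each class of mixed tuples has a unique representative whose first nonzero $y_j$ equals $1$.

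For the type $(211,22)$, the representatives are the matrices $X=\left(\begin{smallmatrix}x&1\\z&w\end{smallmatrix}\right)$ with $z\ne0$ such that $X$ and $\Id-X$ are invertible. They form the complement in $k^3$ of the three surfaces
$$
z=0,\qquad z=xw,\qquad z=(1-x)(1-w).
$$
Each surface has class $q^2$. Their pairwise intersections have classes $2q-1$, $2q-1$ and $q$, and the triple intersection consists of two points. Hence
\begin{equation}\label{eq:five}
M_{211,22}=q^3-3q^2+(5q-2)-2=q^3-3q^2+5q-4 .
\end{equation}

For the type $(211,211)$, let $\Sigma$ be the set of representatives of \emph{all} mixed pairs $(X_1,X_2)$ of matrices of rank one. The matrix $X_3=\Id-X_1-X_2$ has rank $0$, $1$ or $2$, so Proposition \ref{prop:two} for $r=2,3,4$ gives
\begin{equation}\label{eq:Sigma}
[\Sigma]=M_{11,11}+M_{111,111}+M_{211,211}.
\end{equation}
The nonzero matrices with $xw=yz$ have the following classes.
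$$
\begin{array}{c|ccc}
 & y=1 & y=0 & y\text{ arbitrary}\\ \hline
z\text{ arbitrary} & q^2 & (q-1)(2q+1) & (q-1)(q+1)^2\\
z=0 & 2q-1 & 2(q-1) & (q-1)(2q+1)
\end{array}
$$
In $\Sigma$ we have either $y_1=1$ with $y_2$ arbitrary, or $y_1=0$ and $y_2=1$, and the pairs with $z_1=z_2=0$ are excluded. Therefore
\begin{align*}
[\Sigma]&=q^2(q-1)\big((q+1)^2+(2q+1)\big)-(2q-1)(q-1)\big((2q+1)+2\big)\\
&=q^5+3q^4-6q^3-2q^2+7q-3 .
\end{align*}
Subtracting $M_{11,11}$ and $M_{111,111}$, given in \eqref{eq:low}, we get
\begin{equation}\label{eq:six}
M_{211,211}=q^5+2q^4-10q^3+7q^2+9q-13 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:types}, the nonzero classes $M_{a,b}=M_{b,a}$ in \eqref{eq:sum} are those of \eqref{eq:four}, \eqref{eq:five} and \eqref{eq:six}. Their coefficients are given by Proposition \ref{prop:count}, in which the partitions $1111$, $211$, $22$ and $31$ contribute $\binom n4$, $\binom n{2,1}$, $\binom n2$ and $\binom n{1,1}$, and likewise for $m$.
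\end{proof}

\begin{remark}\label{rem:error}
The value of $M_{211,211}$ in \cite{GPM} can be ruled out without computing $[\Sigma]$. The group $k^*$ acts on the variety of classes of mixed pairs of rank one by $(X_1,X_2)\mapsto(tX_1,tX_2)$. There is no fixed point, because some invariant $y_iz_j$ is nonzero and is multiplied by $t^2$. So the Euler characteristic of $\Sigma$ vanishes. At $q=1$, the values of $M_{11,11}$ and $M_{111,111}$ found both here and in \cite{GPM} are $-1$ and $5$. Then \eqref{eq:Sigma} forces $M_{211,211}$ to take the value $-4$. The polynomial \eqref{eq:six} does so, whereas $q^5+2q^4-10q^3+7q^2+11q-17$ takes the value $-6$. We have not examined the computer program used in \cite{GPM}.
\end{remark}

\end{document}
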